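\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rem}{\mathrm{rem}}

\begin{document}

\title{On microcanonical averaging in the presence of KAM tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a diffusion process with a large Hamiltonian drift that has $n$ degrees of freedom. For $n=1$ the limit is known to be a diffusion on the graph whose points are the components of the energy levels. For $n>1$ such a limit is usually associated with ergodicity on the energy levels, which KAM theory rules out near integrable systems. We show that for $n \geq 3$ the invariant tori are generically not an obstruction. Given any accuracy, there is an open dense set of Hamiltonians in a neighborhood of a non-degenerate integrable one for which the distribution of the process, from every initial point, is asymptotically a mixture of microcanonical distributions governed by the diffusion on the graph, within that accuracy in total variation. This is false for the integrable system itself, and it is false for $n=2$. The main step is to prove that a generic smooth Hamiltonian has no first integral of class $W^{1,2}$ that is independent of the energy on a set of KAM tori of positive measure.
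\end{abstract}

{2020 Mathematics Subject Classification Numbers: 60J60, 37J40, 34C29, 35B25.}

{Keywords: Averaging Principle, Diffusion on a Graph, KAM Tori, Ergodic Hypothesis, First Integrals.}

\section{Introduction} \label{intro}

Fix a Hamiltonian $H \in C^\infty(\T^{2n})$, where $\T = \R/2\pi\Z$, and let $v_H$ be its Hamiltonian vector field for the standard symplectic structure. We study the process
\begin{equation} \label{main}
d X^{x,\eps}_t = \frac{1}{\eps} v_H(X^{x,\eps}_t)\, dt + dW_t,\qquad X^{x,\eps}_0 = x,
\end{equation}
as $\eps \downarrow 0$. (The Brownian motion $W$ will be replaced below by an arbitrary non-degenerate diffusion with a drift.) After a change of time, this is the Hamiltonian flow with a weak noise, observed on the time scale on which the energy changes by an amount of order one.

In the limit, a strong drift glues some points of the state space together. Freidlin, Koralov, and Wentzell \cite{FKW} considered an equation of the form (\ref{main}) in which the drift pushes the process into finitely many traps. They showed that the boundary of each trap becomes a single point for the limiting process, and they suggested that a conservative drift has the same effect (see \cite{FK} for the planar case). This leads to the question of what is glued by a typical conservative drift.

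For $n=1$ the answer is the averaging principle of Freidlin and Wentzell (Chapter 8 of \cite{FW}; see \cite{DK} for general flows on surfaces). Each connected component of a level set of $H$ becomes a point, these points form a graph, and the limit is a diffusion on the graph. Statistical mechanics suggests the same answer for $n>1$. The process should spread instantly over its component of the energy level according to the microcanonical measure, and the energy should evolve with coefficients averaged over this measure. We will call this microcanonical averaging.

The difficulty is that Hamiltonian flows are not generically ergodic on the energy levels \cite{MM}. If $H$ is close to a non-degenerate integrable Hamiltonian $H_0$, then most of the phase space is filled by invariant $n$-dimensional tori. The known results that identify the limit for $n>1$ avoid this situation. For an integrable system all $n$ actions are slow, and the limit is an $n$-dimensional diffusion (\cite{FW03}, \cite{FW06}). Freidlin and Weber \cite{FWe} obtained a diffusion on the graph, but they added a second, much stronger noise that preserves the energy and destroys the other first integrals.

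Since most of the tori survive, one might expect the limit for $H$ to be close to the limit for $H_0$. Our main result is that for $n \geq 3$ it is generically close to the microcanonical limit. Let $Q(t,x,\cdot)$ be the distribution obtained by running the diffusion on the graph of $H_0$ for time $t$ and then choosing a point microcanonically on the resulting level component. We find a residual set $\cR \subset C^\infty(\T^{2n})$ such that, for each $t>0$,
\begin{equation} \label{result}
\lim_{H \to H_0,\ H \in \cR}\ \limsup_{\eps \downarrow 0}\ \sup_{x \in \T^{2n}} \big\| \mathrm{P}(X^{x,\eps}_t \in \cdot) - Q(t,x,\cdot) \big\|_{\rm var} = 0 .
\end{equation}
The supremum includes the initial points on the invariant tori, and the measure of the union of these tori tends to one in the outer limit. For a prescribed accuracy, $\cR$ can be replaced by an open dense set. For $n=2$ the statement is false.

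There are two steps in the proof. The first is to observe that the limit of (\ref{main}) is determined by the first integrals of the flow that belong to the Sobolev space $W^{1,2}$. Invariant sets matter only if they produce such integrals. This principle is due to Berestycki, Hamel, and Nadirashvili \cite{BHN} and to Constantin, Kiselev, Ryzhik, and Zlato\v{s} \cite{CKRZ}; see also \cite{Zl}, and \cite{BR} for an approach to averaging through Dirichlet forms.

The second step is the new one. We show that for $H \in \cR$ the gradient of every such first integral is parallel to $\nabla H$ almost everywhere on the KAM tori. Here $H$ need not be close to an integrable Hamiltonian. An arbitrarily small perturbation can force the first integrals to be constant along a prescribed direction of a resonant hypersurface, much as the functions in \cite{FKW} are constant on the boundary of a trap. The perturbation affects very little volume, but a hypersurface has positive capacity, and the resonances are dense.

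The closest earlier statement in dynamics is Fermi's extension of Poincar\'e's theorem: for $n \geq 3$, a generic perturbation of an integrable system has no regular family of invariant hypersurfaces other than the energy levels (\cite{Fe}, \cite{BFGG}). This does not apply to first integrals as rough as $W^{1,2}$. Our perturbation is a variant of Arnold's mechanism \cite{Ar}, and it acts as a scattering map in the sense of \cite{DLS}. The device of first making the system exactly integrable near a torus by a flat perturbation goes back to Douady \cite{Do}. The enhancement of noise-induced transport by resonances is familiar in the physics literature \cite{Ch}. We do not use the theorems on generic Arnold diffusion, such as \cite{BKZ}, which construct individual drifting orbits.

For a fixed $H \in \cR$, we prove that the error in (\ref{result}) is exactly zero, with $Q$ built from $H$ itself, if almost every orbit either lies on a KAM torus or is hyperbolic. Whether generic Hamiltonians have this property is an open problem that we do not address. Formula (\ref{result}) does not depend on it.

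The diffusion on the graph is described in Section~\ref{limit}. The first integrals of a generic Hamiltonian are studied in Section~\ref{integrals}, and the convergence is proved in Section~\ref{conv}. Section~\ref{appl} treats coupled oscillators, invariant measures, and the case $n=2$.

\section{Description of the limiting process} \label{limit}

From now on the generator of the process is
\[
\frac{1}{\eps} v_H \cdot \nabla + L, \qquad L = \frac12 {\rm div}(a \nabla) + b \cdot \nabla ,
\]
where the smooth symmetric positive definite matrix $a(x)$ and the smooth vector field $b(x)$ are fixed. Let $P^{H,\eps}_t$ be the corresponding semi-group and $\Phi^s$ be the flow of $v_H$. The Lebesgue measure on $\T^{2n}$ is normalized to have mass one. We write $\langle \cdot,\cdot \rangle$ and $\|\cdot\|$ for the scalar product and the norm in $L^2$, and $\|\cdot\|_{1,2}$ for the norm in $W^{1,2}$. Convergence of Hamiltonians is understood in $C^\infty$. Put
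\[
\cE(u,f) = \int \Big( \frac12 a \nabla u \cdot \nabla f - (b \cdot \nabla u) f \Big) dx ,
\]
so that $\cE(u,u) \geq c\|u\|_{1,2}^2 - C\|u\|^2$.

Let $u(t) = P^{H,\eps}_t \phi$. Since ${\rm div}\, v_H = 0$, we have $\frac{d}{dt}\|u\|^2 = -2\cE(u,u)$. Therefore, with constants independent of $H$ and $\eps$,
\begin{equation} \label{energy}
\|u(t)\| \leq e^{C(t-s)} \|u(s)\| \quad (s \leq t), \qquad \int_0^T \|u(t)\|_{1,2}^2\, dt \leq C_T^2 \|\phi\|^2 .
\end{equation}
The transition density $p$ satisfies the same energy identity in the forward variable. Nash's inequality $\|p\|^{2+2/n} \leq C \|p\|_{1,2}^2 \|p\|_{L^1}^{2/n}$ then bounds its $L^2$ norm at positive times, as in \cite{Na}. Thus, again uniformly in $H$ and $\eps$,
\begin{equation} \label{nash}
\sup_x |P^{H,\eps}_t \phi(x)| \leq C(t) \|\phi\|, \qquad t>0 .
\end{equation}

Let $\cI(H) = \{ f \in W^{1,2} : v_H \cdot \nabla f = 0 \}$ be the space of first integrals. The large term disappears when the equation for $u$ is tested against $f \in \cI(H)$:
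\begin{equation} \label{weak}
\langle u(t), f \rangle + \int_0^t \cE(u(s), f)\, ds = \langle \phi, f \rangle .
\end{equation}
We use this identity to define the limits. Let $\cV$ be the space of all functions in $W^{1,2}$ annihilated by a given collection of smooth vector fields, and let $\Pi$ be the orthogonal projection on the closure of $\cV$ in $L^2$. Note that a function in $W^{1,2}$ that belongs to this closure belongs to $\cV$. By Lions' theorem (Chapter 3 of \cite{LM}), for each $\phi \in L^2$ there is a unique $u \in L^2_{\rm loc}([0,\infty); \cV)$ that satisfies (\ref{weak}) for all $f \in \cV$ and almost all $t$. It is continuous in $L^2$, and $u(0) = \Pi\phi$. We denote it by $u(t) = T^{\cV}_t \phi$. On the range of $\Pi$ this is the analytic semi-group of the form $\cE$ restricted to $\cV$ (Chapter 1 of \cite{Ou}). For $t>0$, the operator $T^\cV_t$ is bounded from $L^2$ to $\cV$, and so it is compact in $L^2$.

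Now let $H_0$ be a Morse function. Let $\Gamma$ be the graph obtained by identifying the points of each connected component of each level set of $H_0$, and let $Y : \T^{2n} \to \Gamma$ be the projection. The energy $E$ serves as a coordinate on each edge. The vertices that correspond to local extrema are called exterior, and the others are called interior. A function $F$ on $\Gamma$ will be identified with $F \circ Y$. Define
\[
\cM = \{ f \in W^{1,2} : df \wedge dH_0 = 0 \}, \qquad Q_t = T^{\cM}_t .
\]
If $S_i(E)$ is the level component that corresponds to the point $E$ of the $i$-th edge, put
\[
m_i(E) = \int_{S_i(E)} \frac{dS}{|\nabla H_0|}, \quad
a_i(E) = \int_{S_i(E)} \frac{a \nabla H_0 \cdot \nabla H_0}{|\nabla H_0|} dS, \quad
b_i(E) = \int_{S_i(E)} \frac{b \cdot \nabla H_0}{|\nabla H_0|} dS .
\]

A function in $\cM$ is a function of $E$ over each edge. The weights $m_i$ and $a_i$ stay away from zero near an interior vertex, so the function has a limit there along each edge. These limits coincide. Indeed, its traces from the two sides of the regular part of a critical level agree, and near a saddle all the local components of the complement of this level are linked through its regular part. Thus the functions in $\cM$ are continuous on $\Gamma$ away from the exterior vertices. On the $i$-th edge, the generator of $Q_t$ is
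\begin{equation} \label{gen}
\overline{L} F = \frac{1}{m_i} \Big( \frac12 (a_i F')' + b_i F' \Big).
\end{equation}
The gluing condition at an interior vertex is $\sum_i \pm a_i F_i' = 0$, where the sign indicates whether the edge lies above or below the vertex. The projection $\Pi$ is the average with respect to the microcanonical measure $dS/(m_i |\nabla H_0|)$. So $Q_t$ is the semi-group of a diffusion on $\Gamma$ of the type constructed in Chapter 8 of \cite{FW}, applied to the microcanonical average of $\phi$. Its kernel is the distribution $Q(t,x,\cdot)$ in (\ref{result}).

Let $\cD$ consist of the functions on $\Gamma$ that are smooth on the edges and constant near each vertex.

\begin{lemma} \label{graph}
(a) The set $\cD$ is dense in $C(\Gamma)$ and in $\cM$. For $f \in \cD$ and $H$ close to $H_0$ there is a smooth $f_H \in \cI(H)$, with $f_H \to f$ in $C^2$ as $H \to H_0$.

(b) For $t>0$, the operator $Q_t$ is compact from $L^2$ to $C(\Gamma)$ and depends on $t$ continuously in the corresponding operator norm.
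\end{lemma}

\proof (a) The density in $C(\Gamma)$ is clear. A function in $\cM$ can be cut off near an extremum with a small error in $W^{1,2}$, since a point has zero capacity. It can be made constant near an interior vertex with a small error, since it is continuous there and has a square-integrable derivative. It remains to smooth it on the edges.

Over the $i$-th edge, a function $f \in \cD$ has the form $F_i(H_0)$, where $F_i$ is extended by constants beyond the ends of the edge. Put $f_H = F_i(H)$ on the same region. If $H$ is close to $H_0$, these functions are equal to the same constants as $f$ near the critical components, so they fit together smoothly.

(b) Let $F = Q_t \phi$ with $\|\phi\| \leq 1$. By analyticity, each of the functions $F_k = \overline{L}{}^k F$ is bounded in $\cM$ uniformly in $\phi$. This bounds $F_k$ away from the exterior vertices. Near an exterior vertex, let $E>0$ denote the distance from it, and drop the index $i$. Then $m \asymp E^{n-1}$, $a \asymp E^n$, and $|b| \leq C E^{n-1/2}$. The factor $\varrho = \exp \int 2b/a$ is bounded above and below, and $(\varrho a F_k')' = 2 \varrho m F_{k+1}$ by (\ref{gen}). Hence $\varrho a F_k'$ has a limit at zero. This limit vanishes, since $\int a (F_k')^2 dE < \infty$ while $\int dE/a = \infty$. Consequently,
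\[
|F_k'(E)| \leq C E^{-n} \int_0^E s^{n-1} |F_{k+1}(s)|\, ds .
\]
The Cauchy--Schwarz inequality gives $|F_k'| \leq C E^{-n/2}$ for each $k$. If $|F_{k+1}'| \leq C E^{-\alpha}$ with $1/2 \leq \alpha \leq n/2$, then $|F_{k+1}| \leq C E^{1/2-\alpha}$, and so $|F_k'| \leq C E^{1/2-\alpha}$. After $n$ steps we find that $F'$ is bounded. Thus $Q_t$ is bounded from $L^2$ to $C(\Gamma)$. The remaining claims follow from the semi-group property, since $Q_t$ is compact and norm-continuous in $L^2$ for $t>0$. \qed

\section{First integrals of a generic Hamiltonian} \label{integrals}

Let $B \subset \R^n$ be an open ball, and let $(\theta, I) \in \T^n \times B$ be angle-action variables. For $h \in C^\infty(B)$, put $\omega = \nabla h$. We call $h$ {\it isoenergetically non-degenerate} if, at each point, $\omega \neq 0$ and the quadratic form $h''$ is non-degenerate on the hyperplane $\omega^\perp$. In this case the direction of $\omega(I)$ defines a submersion of $B$ into the projective space. Therefore, each resonance $\{k \cdot \omega = 0\}$, $k \in \Z^n \setminus \{0\}$, is a hypersurface, and almost no point of it belongs to a resonance with a vector not parallel to $k$. The average of a function $g$ over $\theta$ will be denoted by $\overline{g}(I)$.

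A {\it KAM chart} for $H$ consists of a $C^\infty$ symplectic embedding $\Psi : \T^n \times B \to \T^{2n}$, an isoenergetically non-degenerate function $h$, and a measurable set $\Lambda \subset B$ such that
\[
H(\Psi(\theta, I)) = h(I), \qquad \theta \in \T^n,\ I \in \Lambda .
\]
This is the form in which the KAM theorem provides invariant tori (see Section~\ref{conv}). If a smooth function vanishes on $\Lambda$, then its gradient vanishes at the density points of $\Lambda$. We discard the null set of points of $\Lambda$ that are not density points. By induction, all the derivatives of $H \circ \Psi - h$ then vanish on $\T^n \times \Lambda$. In particular, the tori with $I \in \Lambda$ are invariant and carry the linear flow with frequency $\omega(I)$.

Let $K(H)$ be a countable union of sets of the form $\Psi(\T^n \times \Lambda)$ that has the largest possible measure. It contains every such set up to measure zero. Let $Z(H)$ be the set of Oseledets regular points $x$ at which every vector orthogonal to $\nabla H(x)$ whose forward and backward Lyapunov exponents vanish is a multiple of $v_H(x)$. These are the hyperbolic points. Finally, let $\rem(H)$ be the measure of the complement of $K(H) \cup Z(H)$.

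\begin{theorem} \label{generic}
Let $n \geq 3$. There is a residual set $\cR \subset C^\infty(\T^{2n})$ of Morse functions such that each $H \in \cR$ has the following properties.

(a) The generator of the unitary group $\phi \mapsto \phi \circ \Phi^s$ in $L^2$ has no non-zero eigenvalues.

(b) If $f \in \cI(H)$, then $df \wedge dH = 0$ almost everywhere on $K(H) \cup Z(H)$.
\end{theorem}

The proof rests on the following lemma, in which a resonance is glued along a given vector field. For $n=2$ there is no vector field with the required properties.

\begin{lemma} \label{key}
Let $h$ be isoenergetically non-degenerate on $B$. Let $k \in \Z^n$ satisfy $k \cdot h'' k \neq 0$ on $B$, and put $\Sigma = \{ I \in B : k \cdot \omega(I) = 0 \}$. Let $w$ be a smooth nowhere vanishing vector field on $\Sigma$ with $wh = 0$. Let $\Sigma_0$ be an open subset of $\Sigma$ with compact closure in $\Sigma$, let $U \subset B$ be a neighborhood of this closure, and let $\eta > 0$.

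Then there are functions $R \in C_0^\infty(\T^n \times U)$, arbitrarily small in $C^\infty$, with the following property. For each first integral $g \in W^{1,2}(\T^n \times U)$ of $h+R$ there is $G \in L^2(\Sigma_0)$ such that $wG = 0$ in the sense of distributions and
\begin{equation} \label{close}
\| \overline{g} - G \|_{L^2(\Sigma_0)} \leq \eta \|g\|_{1,2} .
\end{equation}
\end{lemma}

\proof The perturbation depends on three small parameters $\tau$, $\delta$, and $\sigma$, which are chosen in this order.
\medskip

1) We may assume that $k$ is primitive and, after changing the sign of the Hamiltonian if necessary, that $k \cdot h''k > 0$. Make a unimodular linear change of the angles such that the first new angle is $q = k \cdot \theta$. Denote the other angles by $\varphi \in \T^{n-1}$ and the conjugate actions by $(p, J) \in \R \times \R^{n-1}$. Then $\partial_p h = k \cdot \omega$ and $\partial_p^2 h > 0$. Since $B$ is convex, $\Sigma$ is a graph $p = P(J)$ over an open set $O \subset \R^{n-1}$. Put
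\[
z = p - P(J), \qquad h_*(J) = h(P(J), J).
\]
Locally, $h - h_*$ is of order $z^2$. We view $w$ as a vector field $w(J)$ on $O$, so that $w \cdot \nabla h_* = 0$, and denote its local flow by $\Phi_w^s$. Since $\nabla h_* = \partial_J h$ on $\Sigma$, the components of $\nabla h_*(J)$ are rationally independent for almost all $J$.

Let $O_0$ be the projection of $\Sigma_0$. Take open sets $O_0 \Subset O_1 \Subset O_2 \Subset O$ such that the layer $\{ J \in \overline{O}_2,\ |z| \leq 2\tau \}$ lies in $U$ for all small $\tau$.
\medskip

2) First we place a shallow potential well on the resonance. Let $\zeta(p,J)$ be a smooth function supported in $\{J \in O_2,\ |z| < \tau\}$ and equal to one near $\{J \in \overline{O}_1,\ |z| \leq \tau/2\}$. Let $\beta$ be a smooth function on $\T$ supported in $(-1,1)$, with $0 \leq \beta \leq 1$ and $\beta(0) = 1$. Put
\[
h_1 = h - \delta \zeta(p,J) \beta(q), \qquad e = h_1 - h_*(J).
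\]
Both $J$ and $e$ are preserved by the flow of $h_1$. Let $J \in O_1$ and $0 < e < \delta$. If $\delta$ is small, the equation $h - h_* = e + \delta\beta(q)$ has a unique solution $z \in (0, \tau/2)$ for every $q$, and $\dot{q} = \partial_p h > 0$ there. So these orbits travel from the section $\{q=-2\}$ to the section $\{q=2\}$. We use $(e, \varphi, J)$ as coordinates on both sections. On both of them,
\begin{equation} \label{ze}
0 < z \leq C \sqrt{e}.
\end{equation}

3) Next we add a perturbation at the bottom of the well. The hypersurface
\[
\{ q = 0,\ \ J \in O_1,\ \ |e| < \delta/2,\ \ 0 < z < \tau/2 \}
\]
is transversal to the flow of $h_1$, including at $e=0$, since $h - h_* > \delta/2$ on it. Near it we introduce flow-box coordinates $(s, E, \psi, J)$, $|s| < s_0$. Here $E = h_1$, $s$ is the time elapsed since the orbit crossed the hypersurface, and $\psi$ is the value of $\varphi$ at the crossing. These coordinates are canonical, with conjugate pairs $(s,E)$ and $(\psi,J)$. We take $s_0$ so small that the box lies in $\{|q| < 1,\ 0 < z < \tau/2\}$.

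Let $\Theta \in C_0^\infty(\T^{n-1} \times O_1)$ be such that
\[
\Theta(\psi, J) = \frac12 (\psi \cdot w(J))^2 \quad \text{near} \quad \{ |\psi| \leq 1,\ J \in \overline{O}_0 \}.
\]
Let $\chi \in C_0^\infty(-s_0, s_0)$ have integral one, and let $\vartheta \in C_0^\infty(-\delta/2, \delta/2)$ be equal to one on $[-\delta/4, \delta/4]$. Define $R$ by
\[
h + R = h_1 + \sigma \chi(s) \vartheta(e) \Theta(\psi, J).
\]
It is as small as we wish if $\delta$, and then $\sigma$, are small.

Consider an orbit of $h+R$ that enters the box with
\begin{equation} \label{window}
0 < e < \delta/8, \qquad |\psi| < 1, \qquad J \in O_0 .
\end{equation}
For small $\sigma$, it stays in the region where $\vartheta = 1$ and $\Theta = (\psi \cdot w)^2/2$ until it leaves the box. In this region $\dot{s} = 1$, the quantity $\psi \cdot w(J)$ is conserved, and $\dot{J} = -\sigma \chi(s) (\psi \cdot w) w(J)$. So the orbit leaves the box with the action
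\begin{equation} \label{kick}
J' = \Phi_w^{-\sigma \psi \cdot w(J)}(J) \in O_1 ,
\end{equation}
where $\psi$ and $J$ are the values at the entrance. Observe that $J'$ does not depend on $e$. The values of $h_1$ at the entrance and at the exit are the same, by conservation of energy, and $h_*(J') = h_*(J)$. Therefore, the orbit leaves the box with its original value of $e$ and continues to the section $\{q=2\}$.

The maps that send the entrance data $(e,\psi,J)$ to the points of this orbit on $\{q=-2\}$ and on $\{q=2\}$ are injective. They preserve the energy and are symplectic on each energy level. Hence they carry the measure $de\, d\psi\, dJ$ to $de\, d\varphi\, dJ$.
\medskip

4) Let $g$ be a first integral of $h+R$. Let $g_z(q,\varphi,J)$, $J \in O_1$, be its trace on the hypersurface with a given value of $z$. For almost all $(q,\varphi,J)$,
\begin{equation} \label{ftc}
|g_z - g_0|^2 \leq z \int_0^{2\tau} |\partial_p g|^2 dz, \qquad 0 \leq z \leq 2\tau .
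\end{equation}
In particular, $g_z \to g_0$ in $L^2$ as $z \downarrow 0$. Let $\Xi(J)$ be the integral of $|\partial_p g|^2$ over all $q$, $\varphi$, and $z \in (0,2\tau)$. Then $\int_{O_1} \Xi\, dJ \leq C \|g\|_{1,2}^2$.

On the arc $q \in A = (1, 2\pi - 1)$, which contains both sections, the system is unperturbed. So for almost all $z$,
\begin{equation} \label{transport}
\partial_p h\ \partial_q g_z + \partial_J h \cdot \partial_\varphi g_z = 0, \qquad q \in A .
\end{equation}
Letting $z \downarrow 0$, we get $\nabla h_* \cdot \partial_\varphi g_0 = 0$ in the sense of distributions. By the rational independence, $g_0$ does not depend on $\varphi$ for $q \in A$. By (\ref{transport}), the average of $g_z$ over $\varphi$ does not depend on $q \in A$ when $z>0$, and this persists at $z=0$. Thus
\[
g_0(q,\varphi,J) = G(J), \qquad q \in A,
\]
for some $G \in L^2(O_1)$.

Being a first integral, $g$ has a version that is constant along almost all orbit segments, and we use this version to restrict $g$ to the sections. The unperturbed flow preserves $(z,J)$ and acts on the angles by translations. Hence $\int |g_z - G|^2 d\varphi$ does not depend on $q \in A$ for almost all $z > 0$ and $J$. Averaging it over $A$ and using (\ref{ftc}), we obtain
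\begin{equation} \label{near}
\int_{\T^{n-1}} |g_z(q,\varphi,J) - G(J)|^2 d\varphi \leq C z\, \Xi(J), \qquad q \in A .
\end{equation}

5) Let $0 < \lambda < \delta/8$. By (\ref{ze}) and (\ref{near}), on each of the sections $\{q = \pm 2\}$ we have
\[
\frac{1}{\lambda} \int_0^\lambda \int_{O_1} \int_{\T^{n-1}} |g - G(J)|^2\, d\varphi\, dJ\, de \leq C \sqrt{\lambda}\, \|g\|_{1,2}^2 .
\]
For almost every orbit that satisfies (\ref{window}), the values of $g$ on the two sections are equal. Integrating over those with $e < \lambda$ and using the last statement of step 3, we get
\[
\int_{O_0} \int_{|\psi| < 1} |G(J') - G(J)|^2\, d\psi\, dJ \leq C \sqrt{\lambda}\, \|g\|_{1,2}^2 ,
\]
with $J'$ given by (\ref{kick}). The left hand side does not depend on $\lambda$, so it is zero. Since $|w|$ is bounded from below on $O_0$, it follows that $G(\Phi_w^s(J)) = G(J)$ for almost all small $s$ and almost all $J \in O_0$. Hence $wG = 0$ on $O_0$.
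\medskip

6) For $\tau < z < 2\tau$, equation (\ref{transport}) holds for all $q \in \T$. So the average of $g_z$ over $\varphi$ is equal to its average $\overline{g}_z$ over all the angles, and (\ref{near}) gives $|\overline{g}_z - G|^2 \leq C \tau \Xi$. By (\ref{ftc}), also $|\overline{g}_z - \overline{g}_0|^2 \leq C \tau \Xi$. These constants do not depend on $\tau$, $\delta$, $\sigma$, or $g$. Thus (\ref{close}) holds if $\tau$ was chosen small enough. \qed
\bigskip

\noindent {\it Proof of Theorem~\ref{generic}.}
1) For $f \in W^{1,2}$, let $\Delta_f(H)$ be the distance in $W^{1,2}$ from $f$ to $\cI(H)$. If $H_j \to H$, then each weak limit of functions $g_j \in \cI(H_j)$ belongs to $\cI(H)$. So $\Delta_f$ is lower semi-continuous, and its points of continuity form a residual set. Since $W^{1,2}$ is separable and $|\Delta_f - \Delta_{f'}| \leq \|f - f'\|_{1,2}$, there is a residual set $\cR_1$ at whose points all the functions $\Delta_f$ are continuous. In particular,
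\begin{equation} \label{persist}
\lim_{H' \to H} \Delta_f(H') = 0 \qquad \text{for } H \in \cR_1,\ f \in \cI(H).
\end{equation}

2) Let $\cR_2$ be the set of Hamiltonians with property (a). It is a $G_\delta$ set by the usual argument (cf. \cite{Si}). Namely, the spectral measure of a fixed $\phi \in L^2$ is weakly continuous in $H$. So the set of $H$ for which it has an atom of mass at least $1/N$ in $\{1/N \leq |\lambda| \leq N\}$ is closed. The complement of $\cR_2$ is the union of these sets over $N$ and a countable dense set of $\phi$.

To see that $\cR_2$ is dense, take a Morse function $H$ and consider $H + \mu H^2$ for small $\mu$. Its vector field is $(1 + 2\mu H) v_H$. The multiplication by $H$ commutes with the self-adjoint operator $-i v_H \cdot \nabla$. An eigenfunction for $H + \mu H^2$ with eigenvalue $ic \neq 0$ has its joint spectral measure for these two operators on the curve $\{(E,\lambda) : (1 + 2\mu E)\lambda = c\}$. Two such curves with different $\mu$ have at most one common point, and the level sets of $H$ have measure zero. So such eigenfunctions are orthogonal for different $\mu$, and they can exist only for countably many $\mu$.

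Let $\cR$ be the set of Morse functions in $\cR_1 \cap \cR_2$. Fix $H \in \cR$ and $f \in \cI(H)$.
\medskip

3) Let us consider $Z(H)$ first. Since $f \circ \Phi^1 = f$ and $\Phi^1$ is symplectic, the measurable vector field $v_f$ satisfies $D\Phi^1 v_f = v_f \circ \Phi^1$ almost everywhere. By the Poincar\'e recurrence theorem, for almost every $x$ with $v_f(x) \neq 0$ the sequence $|v_f(\Phi^j x)|$ returns to a compact subset of $(0,\infty)$ infinitely often in both directions of time. So both Lyapunov exponents of $v_f(x)$ vanish. Also, $v_f \cdot \nabla H = - v_H \cdot \nabla f = 0$. Thus $v_f$ is a multiple of $v_H$ almost everywhere on $Z(H)$.
\medskip

4) Now fix a KAM chart and write everything in its coordinates. For almost all $I \in \Lambda$ the frequencies are rationally independent, so $f = \overline{f}$ almost everywhere on $\T^n \times \Lambda$. The gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. It is therefore enough to show that $\nabla \overline{f}$ is parallel to $\omega$ almost everywhere on $\Lambda$.

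Take linearly independent $k, l \in \Z^n$. On the set where $l \cdot \omega \neq 0$, put
\[
r = \frac{k \cdot \omega}{l \cdot \omega}, \qquad \nu = k - r l, \qquad \text{so that} \quad \nu \cdot \omega = 0, \quad \nabla r = \frac{h'' \nu}{l \cdot \omega}.
\]
We claim that
\begin{equation} \label{span}
\nabla \overline{f} \in {\rm span}(\omega, h''\nu) \quad \text{almost everywhere on } \Lambda \cap \{ l \cdot \omega \neq 0,\ \nu \cdot h'' \nu \neq 0 \}.
\end{equation}
At a point of this set, $\nabla r$ and $\nabla h$ are independent. Take a ball $B_1 \Subset B$ around it so small that $r$ and $h$ can be completed to coordinates $(r, h, y_1, ..., y_{n-2})$ near $\overline{B}_1$, and that $\nu(I') \cdot h''(I) \nu(I') \neq 0$ for all $I, I' \in B_1$. Let $w$ be one of the fields $\partial/\partial y_i$. For a rational $r_0$, the surface $\{r = r_0\}$ is the resonance of an integer multiple of $k - r_0 l$. If it meets $B_1$, it satisfies the assumptions of Lemma~\ref{key} in this ball. To prove (\ref{span}), it suffices to show that $w \overline{f} = 0$ almost everywhere on each compact set $\Lambda_1 \subset \Lambda \cap B_1$.
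\medskip

5) Let $\eta > 0$. By (\ref{persist}), there is an open neighborhood $\cU$ of $H$ on which $\Delta_f < \eta$. Let $U_\rho$ be the open $\rho$-neighborhood of $\Lambda_1$, where $\rho$ is so small that $U_{3\rho} \Subset B_1$. Take $\zeta_\rho \in C_0^\infty(U_{3\rho})$ equal to one on $U_{2\rho}$, with derivatives of order $j$ bounded by $C_j \rho^{-j}$. Put
\[
H^\rho = H - \zeta_\rho(I) (H - h)
\]
in the chart, and $H^\rho = H$ outside it. Since $H - h$ is flat on $\T^n \times \Lambda_1$, we have $H^\rho \to H$ as $\rho \downarrow 0$. Fix $\rho$ with $H^\rho \in \cU$. Note that $H^\rho = h$ on $\T^n \times U_{2\rho}$.

Let $r_1, r_2, ...$ be the rational values of $r$ on $U_\rho$, and let $\Sigma_i = \{r = r_i\} \cap U_\rho$. The closures of these sets are disjoint compact subsets of $U_{2\rho}$. For each $j$, apply Lemma~\ref{key} to $\Sigma_1, ..., \Sigma_j$, with disjoint neighborhoods contained in $U_{2\rho}$ and with $1/j$ in place of $\eta$. Add the resulting perturbations to $H^\rho$, taking them so small that the sum $H_j$ belongs to $\cU$. There are $g_j \in \cI(H_j)$ with $\|g_j - f\|_{1,2} < \eta$. Let $g$ be a weak limit point of this sequence, so that $\|g - f\|_{1,2} \leq \eta$.

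The traces of $\overline{g}_j$ on $\Sigma_i$ converge weakly, along the subsequence, to the trace of $\overline{g}$. By (\ref{close}), the latter is annihilated by $w$, for every $i$. So for $\phi \in C_0^\infty(U_\rho)$, the function
\[
r \mapsto \int \overline{g}\ (w \phi)\, dh\, dy_1 \cdots dy_{n-2}
\]
vanishes at all rational points. It is continuous because $\overline{g} \in W^{1,2}(B_1)$, so it vanishes identically. Thus $w \overline{g} = 0$ on $U_\rho$, and
\[
\| w \overline{f} \|_{L^2(\Lambda_1)} = \| w(\overline{f} - \overline{g}) \|_{L^2(\Lambda_1)} \leq C \eta ,
\]
where $C$ depends only on the chart, $B_1$, and $w$. Since $\eta$ is arbitrary, (\ref{span}) follows.
\medskip

6) For almost every $I \in \Lambda$, the inclusion (\ref{span}) holds for all admissible pairs $k,l$ at once. Fix such an $I$, and fix $l$ with $l \cdot \omega \neq 0$. The map $k \mapsto \nu$ is the projection on $\omega^\perp$ along $l$, so the directions of the vectors $\nu$ are dense among the directions in $\omega^\perp$. Since $\dim \omega^\perp \geq 2$ and $h''$ is non-degenerate on $\omega^\perp$, we can find two linearly independent vectors $\nu_1$, $\nu_2$ of this form with $\nu_i \cdot h'' \nu_i \neq 0$. The restrictions of the linear forms $h''\nu_1$ and $h''\nu_2$ to $\omega^\perp$ are independent, while the restriction of $\nabla \overline{f}$ is a multiple of each of them. So it is zero, i.e., $\nabla \overline{f}$ is parallel to $\omega$. \qed

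\section{Convergence of the transition probabilities} \label{conv}

We say that $H_0$ is a {\it non-degenerate integrable Hamiltonian} if a set of full measure is covered by angle-action charts $\T^n \times B$ in which $H_0 = h^0(I)$, where $h^0$ is real-analytic, isoenergetically non-degenerate, and satisfies $\det (h^0)'' \neq 0$. Examples are given in Section~\ref{osc}. We need the KAM theorem in the following form, due to P\"oschel \cite{Po}.

\begin{theorem} \label{kam}
Let $h^0$ be real-analytic near a closed ball $\overline{B}$, and let $\nabla h^0$ be a diffeomorphism there. Let $B'$ be a smaller concentric ball and $\gamma > 0$. If $H$ is sufficiently close to $h^0$ in $C^\infty(\T^n \times \overline{B})$, then there are a $C^\infty$ symplectic embedding $\Psi : \T^n \times B' \to \T^n \times B$ and $h \in C^\infty(B')$ such that $H \circ \Psi - h$ vanishes, together with its gradient, on $\T^n \times \Lambda$, where
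\[
\Lambda = \{ I \in B' : |k \cdot \nabla h(I)| \geq \gamma |k|^{-n} \text{ for all } k \in \Z^n \setminus \{0\} \}.
\]
As $H \to h^0$, the map $\Psi$ tends to the identity in $C^1$ and $h$ tends to $h^0$ in $C^2$.
\end{theorem}

The measure of $B' \setminus \Lambda$ is $O(\gamma)$, and $\Psi$ preserves the volume. Applying the theorem in finitely many charts that cover a set of nearly full measure, we see that for a non-degenerate integrable $H_0$,
\begin{equation} \label{remzero}
\lim_{H \to H_0} \rem(H) = 0 .
\end{equation}

Given a Morse function $H_0$, let $Q_t$ be the semi-group of Section~\ref{limit}, and put
\[
d_t(H,\eps) = \sup_{x \in \T^{2n}}\ \sup_{|\phi| \leq 1} | P^{H,\eps}_t \phi(x) - Q_t \phi(x) | .
\]
The following theorem is the main result of the paper. Part (a) contains (\ref{result}).

\begin{theorem} \label{mt}
Let $n \geq 3$, let $t>0$, and let $\cR$ be the set from Theorem~\ref{generic}.

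(a) Let the Morse function $H_0$ be a non-degenerate integrable Hamiltonian. For each $\eta > 0$ there are a neighborhood $\cU$ of $H_0$ and an open dense subset $\cO$ of $\cU$, containing $\cU \cap \cR$, such that
\[
\limsup_{\eps \downarrow 0} d_t(H,\eps) < \eta, \qquad H \in \cO .
\]

(b) If $H_0 \in \cR$ and $\rem(H_0) = 0$, then $\lim_{\eps \downarrow 0} d_t(H_0, \eps) = 0$.

(c) For every $H \in \cR$, the operators $P^{H,\eps}_t$ converge to $T_t^{\cI(H)}$ in the operator norm of $L^2$ as $\eps \downarrow 0$.
\end{theorem}

We deduce it from Theorem~\ref{generic} with the help of two lemmas. In both of them, $\cV$ and $\Pi$ are as in Section~\ref{limit}, $T>0$ is fixed, and
\begin{align*}
\varkappa(H) &= \sup \{ \|f - \Pi f\| : f \in \cI(H),\ \|f\|_{1,2} \leq 1 \}, \\
D(H,\eps) &= \sup_{\|\phi\| \leq 1} \Big( \int_0^T \|(1 - \Pi) P^{H,\eps}_t \phi\|^2 dt \Big)^{1/2} .
\end{align*}
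The first lemma adapts the spectral argument of \cite{CKRZ}.

\begin{lemma} \label{rage}
If $H$ has property (a) of Theorem~\ref{generic}, then
\[
\limsup_{(H',\eps) \to (H,0)} D(H',\eps) \leq C_T \varkappa(H).
\]
\end{lemma}

\proof Let $\chi_1, \chi_2, ...$ be dense in the orthogonal complement of the $\Phi^s$-invariant functions in $L^2$. For each $\eta > 0$ there is $N$ such that
\begin{equation} \label{ehr}
\|u - \Pi u\| \leq (\varkappa(H) + \eta) \|u\|_{1,2} + N \sum_{i \leq N} |\langle u, \chi_i \rangle|, \qquad u \in W^{1,2}.
\end{equation}
Indeed, otherwise there would be $u_N$ with $\|u_N\|_{1,2} = 1$, $\|u_N - \Pi u_N\| \geq \varkappa(H) + \eta$, and $|\langle u_N, \chi_i \rangle| \leq 1/N$ for $i \leq N$. A limit point of this sequence in $L^2$ would belong to the unit ball of $\cI(H)$, contrary to the definition of $\varkappa(H)$.

Let $u(t) = P^{H',\eps}_t \phi$ with $\|\phi\| \leq 1$. By (\ref{energy}) and (\ref{ehr}), it is enough to show that $\int_0^T \langle u(t), \chi_i \rangle^2 dt \to 0$ for each $i$, uniformly in $\phi$. For a smooth $\chi$,
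\[
\frac{d}{ds} \langle u(t + \eps s), \chi \circ \Phi^s \rangle = \big\langle u(t + \eps s),\ \big( (v_H - v_{H'}) \cdot \nabla + \eps L^* \big) (\chi \circ \Phi^s) \big\rangle .
\]
Therefore, for each $S$, the difference $\langle u(t + \eps s), \chi \circ \Phi^s \rangle - \langle u(t), \chi \rangle$ tends to zero as $(H',\eps) \to (H,0)$, uniformly in $t \in [0,T]$, $s \in [0,S]$, and $\phi$. By approximation, the same is true for all $\chi \in L^2$. Shifting $t$ by $\eps s$ and averaging over $s$, we obtain
\[
\int_0^T \langle u(t), \chi_i \rangle^2 dt = \int_0^T \frac1S \int_0^S \langle u(t), \chi_i \circ \Phi^s \rangle^2 ds\, dt + o(1).
\]
The inner average is a quadratic form in $u(t)$, and the square of its Hilbert--Schmidt norm is
\[
\frac{1}{S^2} \int_0^S \int_0^S \langle \chi_i \circ \Phi^{s-s'}, \chi_i \rangle^2 ds\, ds' .
\]
The spectral measure of $\chi_i$ has no atoms, so this tends to zero as $S \to \infty$ by Wiener's theorem. \qed

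\begin{lemma} \label{norm}
Let $P^j_t = P^{H_j,\eps_j}_t$. Suppose that $D(H_j,\eps_j) \to 0$ and that each $f$ in a dense subset of $\cV$ is the limit in $W^{1,2}$ of functions $f_j \in \cI(H_j)$. Then $P^j_t \to T^\cV_t$ in the operator norm of $L^2$ for each $t \in (0,T]$.
\end{lemma}

\proof Let $\phi_j \to \phi$ weakly in $L^2$, and put $u_j(t) = P^j_t \phi_j$. Since $T^\cV_t$ is compact, it is enough to show that $u_j(t) \to T^\cV_t \phi$ strongly, and we may pass to subsequences.

By (\ref{energy}), we can assume that $u_j \to u$ weakly in $L^2([0,T]; W^{1,2})$. Since $D(H_j,\eps_j) \to 0$, we have $u = \Pi u$, so $u$ takes values in $\cV$. Apply (\ref{weak}) to $u_j$ and $f_j$ and pass to the limit. This shows that $u(t) = T^\cV_t \phi$ and that $\Pi u_j(t) \to u(t)$ weakly for every $t$.

Let $\Pi_N$ be orthogonal projections of finite rank that increase to $\Pi$. Then $\Pi_N u_j \to \Pi_N u$ in $L^2([0,T]; L^2)$ by dominated convergence. Since $W^{1,2}$ is compactly embedded in $L^2$, the norm of $\Pi - \Pi_N$ as an operator from $W^{1,2}$ to $L^2$ tends to zero. Together with (\ref{energy}) and the assumption on $D$, this implies that $u_j \to u$ in $L^2([0,T]; L^2)$.

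Along a subsequence, $u_j(s) \to u(s)$ for almost all $s$. For such $s<t$, the first inequality in (\ref{energy}) gives $\limsup_j \|u_j(t)\| \leq e^{C(t-s)} \|u(s)\|$. Letting $s \uparrow t$, we get $\limsup_j \|u_j(t)\| \leq \|u(t)\|$. Since also $\langle u_j(t), u(t) \rangle \to \|u(t)\|^2$, the convergence at time $t$ is strong. \qed
\bigskip

\noindent {\it Proof of Theorem~\ref{mt}.} Part (c) follows from the two lemmas with $\cV = \cI(H)$ and $H_j = H$, since $\varkappa(H) = 0$ in this case.

For (a) and (b), take $\cV = \cM$ and $T = t$, and put
\[
\overline{d}(H) = \limsup_{(H',\eps) \to (H,0)} d_t(H',\eps).
\]
This function is upper semi-continuous and is not smaller than $\limsup_{\eps \downarrow 0} d_t(H,\eps)$. We will show that for every Morse function $H_0$,
\begin{equation} \label{seq}
H_j \in \cR, \quad H_j \to H_0, \quad \rem(H_j) \to 0 \qquad \Longrightarrow \qquad \overline{d}(H_j) \to 0 .
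\end{equation}
Part (b) is the case $H_j = H_0$. In part (a), it follows from (\ref{remzero}) and (\ref{seq}) that $\overline{d} < \eta$ on $\cU \cap \cR$ for some open neighborhood $\cU$ of $H_0$. We can then take $\cO = \cU \cap \{\overline{d} < \eta\}$.

First we check that $\varkappa(H_j) \to 0$. Let $f_j \in \cI(H_j)$ with $\|f_j\|_{1,2} \leq 1$. By Theorem~\ref{generic} and the Cauchy--Schwarz inequality,
\[
\| df_j \wedge dH_j \|_{L^1} \leq C\, \rem(H_j)^{1/2} \to 0 .
\]
So every weak limit point of $f_j$ in $W^{1,2}$ belongs to $\cM$. The convergence to it is strong in $L^2$, and therefore $\|f_j - \Pi f_j\| \to 0$.

By Lemma~\ref{rage}, we can choose $H_j' \to H_0$ and $\eps_j \to 0$ such that
\[
d_t(H_j', \eps_j) \geq \overline{d}(H_j) - 1/j, \qquad D(H_j', \eps_j) \to 0 .
\]
Let $P^j$ be the corresponding semi-groups. By Lemma~\ref{graph}(a) and Lemma~\ref{norm}, $P^j_s \to Q_s$ in the operator norm of $L^2$ for $0 < s \leq t$.

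It remains to pass to individual initial points. For $|\phi| \leq 1$ and $0 < s \leq t/2$, write
\begin{equation} \label{three}
P^j_t \phi - Q_t \phi = P^j_s (P^j_{t-s} - Q_{t-s}) \phi + (P^j_s - 1) Q_{t-s} \phi + (Q_{t-s} - Q_t) \phi .
\end{equation}
For fixed $s$, the first term tends to zero as $j \to \infty$, uniformly in $x$ and $\phi$, by (\ref{nash}). The third term is uniformly small for small $s$ by Lemma~\ref{graph}(b).

By the same lemma, the functions $Q_{t-s}\phi$ form a precompact set in $C(\Gamma)$. Given $\eta' > 0$, take a finite $\eta'$-net for this set consisting of functions from $\cD$. For an element $f$ of the net, let $f_j = f_{H_j'}$ be the first integrals given by Lemma~\ref{graph}(a). By the It\^o formula, $|P^j_s f_j - f_j| \leq s \sup |L f_j|$. So the upper limit, as $j \to \infty$, of the supremum of the second term in (\ref{three}) does not exceed $2\eta' + C(\eta') s$. Letting $s \downarrow 0$ and then $\eta' \downarrow 0$, we see that $d_t(H_j', \eps_j) \to 0$. This proves (\ref{seq}). \qed

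\section{Applications and remarks} \label{appl}

\subsection{Weakly coupled oscillators} \label{osc}

Let $H_0 = \sum_{j=1}^n H^{(j)}(q_j,p_j)$, where the $H^{(j)}$ are real-analytic Morse functions on $\T^2$. Then $H_0$ is a Morse function. Let us check that it is a non-degenerate integrable Hamiltonian.

On each family of closed level curves of $H^{(j)}$, the frequency $\omega_j(E_j)$ is analytic in the energy. It tends to zero at an end of the family, since each family borders on a saddle. So neither $\omega_j$ nor $\omega_j/\omega_j'$ is constant. The matrix $(h^0)''$ is diagonal with entries $\omega_j \omega_j'$. Where it is invertible, isoenergetic non-degeneracy means that $\sum_j \omega_j/\omega_j' \neq 0$. By analyticity, both conditions hold outside a set of measure zero.

Now let $n \geq 3$, and fix non-zero coupling constants $\mu_i \to 0$. For a residual set of interactions $H_1$, all the Hamiltonians $H_0 + \mu_i H_1$ belong to $\cR$. For such $H_1$,
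\[
\lim_{i \to \infty} \limsup_{\eps \downarrow 0} d_t(H_0 + \mu_i H_1, \eps) = 0, \qquad t>0 .
\]
By the Markov property, the joint distributions at any finite set of positive times converge in the same sense. Thus the oscillators instantly redistribute the energy over the whole component of the energy level. If the limits are taken in the opposite order, the individual energies remain slow variables, as in \cite{FW06}.

\subsection{Invariant measures}

Let $\pi^{H,\eps}$ be the invariant probability measure of the process. For a general $b$, it is not known explicitly. The diffusion on $\Gamma$ is irreducible, and $Q_1$ has a unique invariant probability measure $\pi$. Its density is a function on $\Gamma$. If $\Gamma$ is a tree, this is the continuous function whose logarithmic derivative on the $i$-th edge is $2b_i/a_i$. Under the assumptions of Theorem~\ref{mt}(a),
\[
\lim_{H \to H_0,\ H \in \cR}\ \limsup_{\eps \downarrow 0} \| \pi^{H,\eps} - \pi \|_{\rm var} = 0 .
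\]
Indeed, $\|\pi^{H,\eps} - \pi^{H,\eps} Q_1\|_{\rm var} \leq d_1(H,\eps)$. The densities of the measures $\pi^{H,\eps} Q_1$ lie in a compact subset of $L^2$, since the adjoint of the operator in Lemma~\ref{graph}(b) is compact. So along any sequence with $d_1(H,\eps) \to 0$, the measures $\pi^{H,\eps}$ are precompact in variation, and each limit point is invariant under $Q_1$.

In other words, the stationary state selected in this limit is a mixture of microcanonical measures, whatever the non-degenerate noise and the friction are.

\subsection{Two degrees of freedom}

For $n=2$ the tori divide the energy levels, and the conclusion of Theorem~\ref{mt}(a) fails for every Hamiltonian close to $H_0$.

\begin{theorem}
Let $n=2$, and let the Morse function $H_0$ be a non-degenerate integrable Hamiltonian. There are $t>0$ and $c>0$ such that $d_t(H,\eps) \geq c$ for all $\eps>0$ and all $H$ sufficiently close to $H_0$.
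\end{theorem}

\proof Take an angle-action chart in which $\omega_2$ stays away from zero and in which $h^0$ and $r^0 = \omega_1/\omega_2$ are coordinates on the action ball. Let $A_1 \times A_2$ be a closed rectangle in these coordinates that lies in the ball $B'$ of Theorem~\ref{kam}. For small $\gamma'$, the set $\mathcal{C}$ of all $r \in A_2$ such that $|k_1 r + k_2| \geq \gamma' |k|^{-2}$ for all $k \neq 0$ has positive measure. So there is a non-zero Lipschitz function $\beta$ supported in $A_2$ with $\beta' = 0$ almost everywhere outside $\mathcal{C}$. Let $\alpha$ be a non-zero smooth function supported in $A_1$.

Apply Theorem~\ref{kam} with $\gamma = \gamma' \inf |\omega_2| / 2$, and let $r = \partial_1 h / \partial_2 h$, viewed as a function on the image of $\Psi$. Put $f_H = \alpha(H) \beta(r)$ on this image and $f_H = 0$ elsewhere. For $H$ close to $H_0$, these functions are uniformly Lipschitz, and they converge uniformly to $f_0 = \alpha(h^0)\beta(r^0)$. The tori with $r \in \mathcal{C}$ are invariant, so $v_H \cdot \nabla f_H = \alpha(H) \beta'(r)\, v_H \cdot \nabla r = 0$ almost everywhere. Thus $f_H \in \cI(H)$.

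Let $\phi$ be the difference between $f_0$ and its microcanonical average. It is bounded and non-zero, and $Q_t \phi = 0$. By (\ref{weak}) and (\ref{energy}),
\[
\langle P^{H,\eps}_t \phi - Q_t \phi, f_H \rangle \geq \langle \phi, f_H \rangle - C \sqrt{t} \geq \frac12 \|\phi\|^2
\]
if $t$ is small and $H$ is close to $H_0$. \qed
\medskip

The last paragraph of the proof also applies to $H = H_0$ for any $n \geq 2$, with a smooth compactly supported function of the actions in place of $f_0$ and $f_H$. So the integrable Hamiltonian itself has to be excluded in Theorem~\ref{mt}(a).

\subsection{Further remarks}

The proofs use nothing about the torus except that it is a closed connected symplectic manifold, and they apply to any such manifold with its Liouville measure. The set $\cR$ does not depend on $a$, $b$, or $H_0$. Since the set $\cO$ in Theorem~\ref{mt} is open, it contains trigonometric polynomials. The effect is therefore not confined to Hamiltonians with flat pieces like those used in Lemma~\ref{key}.

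The argument gives no bound on how small $\eps$ has to be for a given $H$. It also uses perturbations that depend on both positions and momenta, and it does not cover genericity among potentials. Finally, by Theorem~\ref{generic}, any additional first integral of a Hamiltonian $H \in \cR$ can be independent of the energy only on the set where the dynamics is neither hyperbolic nor of KAM type. We do not know whether such integrals exist for generic Hamiltonians.

\end{document}
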